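# Arithmetic Hirzebruch–Zagier cycles and a formal group of obstructions

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we give a short proof of the main theorem of Kudla and Rapoport [15]. That theorem identifies the degree of a zero-dimensional special cycle on an arithmetic Hilbert–Blumenthal surface with a Fourier coefficient of the central derivative of an Eisenstein series of genus 3.

The original proof evaluates the two sides separately. The geometric side comes from the formula of Gross and Keating [8], which rests on quasi-canonical liftings and their endomorphism rings; a full account is the subject of the volume [1]. The analytic side comes from Kitaoka's formula [13] for ternary representation densities. We use neither. We show instead that both sides are sums over the same set of lattices, and that the sums agree term by term.

Here is the precise statement. Let $(V,Q)$ be a rational quadratic space of signature $(2,2)$, let $\mathbf k$ be the center of its even Clifford algebra, and let $\mathrm{pr}:G=\mathrm{GSpin}(V)\to SO(V)$ be the projection. The case $\mathbf k=\mathbb Q\oplus\mathbb Q$ is allowed. Fix an odd prime $p$ and a self-dual $\mathbb Z_{(p)}$-lattice $\Lambda\subset V$. Put $K=K_pK^p$, with $K_p=\mathrm{GSpin}(\Lambda)(\mathbb Z_p)$ and $K^p$ sufficiently small.

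Let $\omega\subset V(\mathbb A_f^p)^3$ be compact, open and $K^p$-stable. To these data are attached a moduli scheme $\mathcal M$ over $\mathbb Z_{(p)}$, special cycles $\mathcal Z(T,\omega)$, an Eisenstein series $E(h,s,\Phi)$ and archimedean Whittaker functions $W_T^2(h)$. They are recalled in section 0, along with the Haar measures. When $\mathcal Z(T,\omega)$ is an Artin scheme, $\langle\mathcal Z(T,\omega)\rangle_p$ denotes the sum of the lengths at its $\overline{\mathbb F}_p$-points. Put

$$C=z(K)^{-1}\operatorname{vol}(SO(4,\mathbb R))\operatorname{vol}(\mathrm{pr}\,K),\qquad z(K)=\big|\mathbb Q^\times\backslash\mathbb A_f^\times/(K\cap\mathbb A_f^\times)\big|.\tag{I.1}$$

**Theorem 1** (Kudla–Rapoport). *Let $T\in\mathrm{Sym}_3(\mathbb Q)_{>0}$ be represented by $V(\mathbb A_f^p)$.*

*(i) If $T$ is not $p$-integral, then $\mathcal Z(T,\omega)$ is empty and $E'_T(h,0,\Phi)=0$.*

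*(ii) Let $T$ be $p$-integral. If $p$ is inert in $\mathbf k$, assume that $T\not\equiv0\bmod p$. Then $\mathcal Z(T,\omega)$ is an Artin scheme with supersingular support, and for $h\in Sp_6(\mathbb R)$,*

$$E'_T(h,0,\Phi)=-\tfrac12\,C\cdot\log p\cdot\langle\mathcal Z(T,\omega)\rangle_p\cdot W_T^2(h).$$

This is Theorem 3 of [15], in the precise form of Theorems 7.3 and 11.5 there. The assumption made there that $V(\mathbb Q_p)$ does not represent $T$ is automatic, and the symmetry assumption on $\omega$ is not needed. The constant printed in those two theorems is (I.1) with $z(K)=1$; see Remark 6.1.

To describe the common value of the two sides, let $M$ be an integral quadratic $\mathbb Z_p$-lattice of rank 3, and let $r(M)$ be the rank of its form modulo $p$. Put

$$w(M)=1,\quad 2,\quad 2p+2\qquad\text{for}\qquad r(M)=2,\quad1,\quad0.$$

For a nondegenerate lattice $L$ of rank 3, put

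$$e(L)=\sum_{M}w(M),\tag{I.2}$$

where $M$ runs over the integral lattices with $L\subset M\subset L\otimes\mathbb Q_p$. In our applications no such $M$ has $r(M)=3$. The heart of the paper is the following local result.

**Theorem 2.** *Let $\mathbb E$ be a supersingular elliptic curve, and let $L\subset\operatorname{End}(\mathbb E)\otimes\mathbb Z_p$ be a lattice of rank 3, equipped with the degree form. In the deformation space of the pair $(\mathbb E,\mathbb E)$, the locus where every element of $L$ lifts has length $e(L)$.*

The proof has three steps.

1. The obstruction to lifting $x$ is a point $f(x)$ of a one-dimensional formal group, and $f$ is additive. Thus $f(px)=[p](f(x))$.
2. Dividing the series $[p](X)$ by its evident roots breaks the length into one term for each lattice $M\supset L$.
3. Each term depends only on four low-order coefficients of the equations. These are supplied by the Hasse invariant and the Kronecker congruence.

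Theorem 2 is equivalent to the formula of Gross and Keating, so what is new is the proof. The closest earlier work is that of Cho and Yamauchi [5]. They write the Siegel series as a lattice sum of the type (I.2) and match its recursion with the one proved in [8], which remains their geometric input. Our section 4 is the ternary case of their sum, which goes back to the primitive densities used by Kitaoka [12].

Several generalizations of Theorem 1 are known. Bruinier and Yang [4] treat zero-dimensional cycles in all dimensions by reduction to [15]. Terstiege [21] treats the one-dimensional cycles excluded in (ii), by means of difference divisors. Li and Zhang [17] prove the general orthogonal formula by Fourier analysis and induction, reducing its horizontal part to the situation of [8]. X. Li [18] deduces the general formula from the modularity of generating series and an archimedean height formula. We do not reprove these generalizations, nor the results of [15] on cycles of positive dimension.

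The ideas behind steps 1 and 2 also have a history. The formal group is a variant of the formal Brauer group of Artin and Mazur [3], and Artin [2] used that group to study the lifting of line bundles. Successive division of $[p](X)$ is Drinfeld's construction of level structures [6, §4]; see also Strickland [20]. He, Shi and Yang [9] introduced, in a unitary setting, higher analogues of difference divisors designed to match primitive densities. We do not know of an earlier application of the formal Brauer group to these intersection numbers.

The paper is arranged as follows. Section 0 fixes the definitions and states the facts about Whittaker functions that we quote. Sections 1–3 prove Theorem 2. Section 4 obtains the sum (I.2) on the analytic side. Section 5 applies Theorem 2 to the special cycles, and section 6 completes the proof of Theorem 1. From [15] we take only the definitions.

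**Table of contents**

0. Preliminaries
1. A formal group of obstructions
2. Leading terms
3. Lengths as sums over lattices
4. Representation densities
5. Supersingular points of special cycles
6. The derivative of the Eisenstein series

**Notation:** We write $\mathbb F=\overline{\mathbb F}_p$, $W=W(\mathbb F)$ and $R=W[[t_1,t_2]]$, and $\mathfrak m$ is the maximal ideal of $R$. The quaternion division algebra over $\mathbb Q_p$ is $\mathbb B$, with maximal order $O_{\mathbb B}$, main involution $\iota$ and reduced norm $\mathrm{Nm}$. For $h_i\in\mathfrak m$, we let $\mathrm{lg}(h_1,h_2,h_3)\le\infty$ be the length of $R/(h_1,h_2,h_3)$. We put $\chi=1$ if $p$ splits in $\mathbf k$, and $\chi=-1$ if $p$ is inert.

## §0. Preliminaries

In this section we recall the objects in Theorem 1 and record a lemma on lengths.

**Special cycles** [15, §§0–2]. Let $C(V)$ and $\mathcal O_C$ be the Clifford algebras of $V$ and $\Lambda$, with main involution $\iota$. Write $\mathcal O_{\mathbf k}=\mathbb Z_{(p)}[\delta]$, where $\delta^2=\Delta\in\mathbb Z_{(p)}^\times$. One fixes an even element $\tau=-\tau^\iota\in\mathcal O_C^\times$ such that $c^*=\tau c^\iota\tau^{-1}$ is a positive involution. The space $U=C(V)$ has a left action of $C(V)$, a right action of $\mathbf k$, and the alternating form $\mathrm{tr}^0(y^\iota\tau x)$. Its group of equivariant similitudes is $G$.

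The scheme $\mathcal M$ is the corresponding moduli scheme of PEL type. It classifies abelian schemes $A$ of dimension 8, up to prime-to-$p$ isogeny, with the following data:

- a $\mathbb Z_{(p)}^\times$-class of principal polarizations;
- an action of $\mathcal O_C\otimes\mathcal O_{\mathbf k}$ on which the Rosati involution induces $*\otimes1$, and such that $c\otimes a$ has determinant $N^0(c)^2N_{\mathbf k/\mathbb Q}(a)^4$ on $\operatorname{Lie}A$;
- a $K^p$-class of equivariant similitudes $\eta:\hat V^p(A)\simeq U(\mathbb A_f^p)$.

Here $\mathrm{tr}^0$ and $N^0$ are the reduced trace and norm. We take $K^p$ so small that these objects have no nontrivial automorphisms.

An endomorphism is *special* if it is self-adjoint, commutes with $\mathcal O_C\otimes1$ and anticommutes with $\delta=1\otimes\delta$. Its square is a scalar $Q(j)$. The special endomorphisms of $U$ are the right multiplications by elements of $V$. For a triple $\mathbf x$, write $Q(\mathbf x)=\frac12((x_i,x_j))$. The cycle $\mathcal Z(T,\omega)$ classifies points of $\mathcal M$ together with a triple $\mathbf j$ of special elements of $\operatorname{End}(A)\otimes\mathbb Z_{(p)}$ such that $Q(\mathbf j)=T$ and $\eta\mathbf j\eta^{-1}\in\omega$.

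**Whittaker functions.** Let $\psi$ be the standard character of $\mathbb A/\mathbb Q$. Let $Y$ be a quadratic space of dimension 4 over $\mathbb Q_v$, with Weil representation $\omega_\psi$ of $Sp_6(\mathbb Q_v)$ on $S(Y^3)$. A function $\varphi\in S(Y^3)$ determines a standard section $\Phi_\varphi(s)$ of the degenerate principal series, with $\Phi_\varphi(h,0)=\omega_\psi(h)\varphi(0)$.

For $\det T\ne0$, the self-dual measures $d\mathbf x$ on $Y^3$ and $dT$ on $\mathrm{Sym}_3(\mathbb Q_v)$ give a measure $d\mathbf x/dT$ on $\{\mathbf x:Q(\mathbf x)=T\}$. If this set is nonempty, $SO(Y)$ acts simply transitively on it. The resulting Haar measure on $SO(Y)$ is independent of $T$ [4, §2.2]. We use these measures and their products throughout.

The section $\Phi$ in Theorem 1 is attached to the Gaussian $\varphi_\infty(\mathbf x)=e^{-2\pi\operatorname{tr}Q(\mathbf x)}$ of the *positive definite* real space, to $\varphi_p=\operatorname{char}(\Lambda_p^3)$, and to $\varphi^p=\operatorname{char}(\omega)$. One puts $W^2_T(h)=\omega_\psi(h)\varphi_\infty(\mathbf x)$ for any $\mathbf x$ with $Q(\mathbf x)=T$.

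We quote three standard facts, for $\det T\neq0$.

**(W1)** [14, Part I]. For a factorizable section, $E_T(h,s,\Phi)=\prod_vW_{T,v}(h_v,s,\Phi_v)$ when $\operatorname{Re}s$ is large. Each local factor is entire.

**(W2)** [16, Proposition 5.3.3], [4, Theorem 2.1]. If $\mathbf x\in Y^3$ and $Q(\mathbf x)=T$, then
$$W_{T,v}(h,0,\Phi_\varphi)=\gamma(Y)\int_{SO(Y)}\omega_\psi(h)\varphi(g^{-1}\mathbf x)\,dg.$$
The left side is zero if there is no such $\mathbf x$. The constant $\gamma(Y)$ is a Weil index. It changes sign when the Hasse invariant changes and the determinant is kept. For a space over $\mathbb Q$, the product of these constants over all places is 1.

**(W3)** [14, Appendix]. There is a polynomial $A_T$ with $W_{T,p}(1,s,\Phi_p)=\gamma(V_p)A_T(p^{-s})$. Let $\Lambda_n$ be the sum of $\Lambda_p$ and $n\ge0$ hyperbolic planes. Then $A_T(p^{-n})$ is the volume of $\{\mathbf x\in\Lambda_n^3:Q(\mathbf x)=T\}$ for $d\mathbf x/dT$.

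**Lemma 0.1.** *Let $h_1,h_2,h,h'\in\mathfrak m$. Then*
$$\mathrm{lg}(h_1,h_2,hh')=\mathrm{lg}(h_1,h_2,h)+\mathrm{lg}(h_1,h_2,h'),$$
*and $\mathrm{lg}(h_1,h_2,h)$ depends only on $h$ modulo the radical of $(h_1,h_2)$.*

*Proof.* Put $S=R/(h_1,h_2)$. If $\dim S>1$, all these lengths are infinite. Otherwise $S$ is Cohen–Macaulay of dimension 1, and
$$\operatorname{length}(S/h)=\sum_{\mathfrak p\text{ minimal}}\operatorname{length}(S_{\mathfrak p})\cdot\operatorname{length}(S/(\mathfrak p,h))$$
by [7, A.2]. Each summand has both properties. ∎

## §1. A formal group of obstructions

In this section we show that the equation for the lifting locus of an endomorphism can be chosen to depend additively on the endomorphism, provided that addition is taken in a suitable formal group.

By the Serre–Tate theorem, Theorem 2 concerns only the $p$-divisible group $\mathbb X$ of $\mathbb E$, which is unique over $\mathbb F$. We may therefore take $\mathbb E$ to be defined over $\mathbb F_p$, with Frobenius $\Pi$ satisfying $\Pi^2=-p$. Then $\operatorname{End}(\mathbb E)\otimes\mathbb Z_p=\operatorname{End}(\mathbb X)=O_{\mathbb B}$, where endomorphisms are taken over $\mathbb F$.

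Let $\mathcal E$ over $\mathbb Z_p[[t]]$ be the universal deformation, and choose a coordinate $X$ on its formal group. The Hasse invariant has a simple zero [11, §12.4], so we can choose $t$ with
$$[p]_{\mathcal E}(X)\equiv tX^p+\cdots\pmod p.\tag{1.1}$$
Modulo $p$, Frobenius acts on a generator of $H^1(\mathcal E,\mathcal O)$ by a unit times $t$; this is the other description of the Hasse invariant.

Let $\mathcal E_i$ be the curve over $R$ obtained by putting $t=t_i$. For $x\in O_{\mathbb B}$, let $I_x\subset R$ be the ideal of the locus where $x$ lifts to a homomorphism $\mathcal E_1[p^\infty]\to\mathcal E_2[p^\infty]$. By duality,
$$\text{the interchange }t_1\leftrightarrow t_2\text{ carries }I_x\text{ to }I_{x^\iota}.\tag{1.2}$$

**Proposition 1.1.** *There are a one-dimensional commutative formal group law $\Gamma$ over $R$ and a $\mathbb Z_p$-linear map $f:O_{\mathbb B}\to\Gamma(\mathfrak m)$ such that $I_x=(f(x))$ for all $x$. If $v_i$ is the coefficient of $X^{p^i}$ in $[p]_\Gamma(X)$, then*
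$$v_0=p,\qquad v_1\equiv\text{unit}\cdot t_1t_2\pmod p,\qquad v_2\equiv\text{unit}\cdot t_1^{p+1}\pmod{p,\,t_2}.$$

*Proof. Construction of $\Gamma$.* Let $\mathfrak n$ be a nilpotent commutative $R$-algebra without unit. Let $\mathcal F(\mathfrak n)$ be the Zariski sheaf $\mathcal O_{\mathcal E_1}\otimes_R\mathfrak n$, with addition given by the formal group law of $\mathcal E_2$. Put
$$\Gamma(\mathfrak n)=H^1(\mathcal E_1,\mathcal F(\mathfrak n)).$$
The functor $\mathcal F$ is exact because $\mathcal E_1$ is flat. The functor $H^0(\mathcal F(\mathfrak n))=\mathfrak n$ is exact. Also $H^2(\mathcal F(\mathfrak n))=0$, since $\mathcal F(\mathfrak n)$ has a finite filtration with quasi-coherent quotients. Hence $\Gamma$ is exact.

Cover $\mathcal E_1$ by the two affine charts of a Weierstrass equation. Choose a function $g$ on their intersection whose class generates $H^1(\mathcal E_1,\mathcal O)\simeq R$. Sending $a$ to the class of the Čech cocycle $ga$ gives a functorial map of sets
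$$\sigma:\mathfrak n\to\Gamma(\mathfrak n).$$
It is bijective when $\mathfrak n^2=0$. In general, let $\mathfrak n'$ be the last nonzero power of $\mathfrak n$. Then $\sigma(a+a')=\sigma(a)+\sigma(a')$ for $a'\in\mathfrak n'$. By exactness, bijectivity for $\mathfrak n'$ and $\mathfrak n/\mathfrak n'$ implies bijectivity for $\mathfrak n$. So $\sigma$ is always bijective. It gives the sets $\mathfrak n$ a functorial commutative group structure, which is the same thing as a formal group law.

*Construction of $f$.* Let $S$ be an Artin quotient of $R$. On the topological space of $\mathbb E$, consider the sheaf of local $S$-morphisms from $\mathcal E_{1,S}$ to $\mathcal E_{2,S}$. By smoothness, it surjects onto the sheaf of local morphisms from $\mathbb E$ to $\mathbb E$. The kernel is $\mathcal F(\mathfrak m_S)$. The coboundary is therefore a homomorphism
$$f_S:\operatorname{End}(\mathbb E)\to\Gamma(\mathfrak m_S),$$
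which vanishes on $x$ exactly when $x$ lifts as a morphism of schemes. Such a lift becomes a homomorphism after we subtract its value at the origin. By the Serre–Tate theorem, $f_S(x)=0$ if and only if $I_xS=0$.

For large $n$, the group $\Gamma(\mathfrak m_S)$ is killed by $p^n$, and all of $p^nO_{\mathbb B}$ lifts over $S$ [10, Lemma 1.1.3]. Hence $f_S$ extends to $O_{\mathbb B}$ with the same property. We let $f$ be the limit of the $f_S$.

*The coefficients.* Modulo $p$, write $[g^p]=H\cdot[g]$ in $H^1(\mathcal E_1,\mathcal O)$. Then $H$ is a unit times $t_1$, and $[g^{p^2}]=H^{p+1}[g]$. The element $p\,\sigma(a)$ is the class of $[p]_{\mathcal E_2}(ga)$. Take $a$ to be an indeterminate. Modulo $(p,a^{p+1})$, this cocycle is $t_2g^pa^p$, with class $\sigma(Ht_2a^p)$. Modulo $(p,t_2,a^{p^2+1})$, it is $cg^{p^2}a^{p^2}$ with $c\in\mathbb F^\times$, with class $\sigma(cH^{p+1}a^{p^2})$. This gives $v_1$ and $v_2$. ∎

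From now on, $[p](X)=\sum c_nX^n$ denotes the $p$-series of $\Gamma$. We shall use two elementary properties of one-dimensional formal group laws. First, $X-_\Gamma Y$ is a unit multiple of $X-Y$. Second,
$$c_n\in(v_0,\dots,v_{i-1})\qquad\text{for }n<p^i.\tag{1.3}$$

## §2. Leading terms

In this section we find the leading terms of $v_0,v_1,v_2$ and of the ideals $I_x$ for $x\notin pO_{\mathbb B}$. Nothing more about these series will be needed.

Put
$$\mathfrak b=(p,\ t_1t_2,\ t_1^{p+1},\ t_2^{p+1}).$$
This ideal contains $\mathfrak m^{p+1}$ and has colength $2p+1$. Its four generators form a basis of $\mathfrak b/\mathfrak m\mathfrak b$. The *symbol* of an element of $\mathfrak b$ is its coordinate vector in $\mathbb F^4$. We write $*$ for an arbitrary entry and $\bullet$ for a nonzero one.

**Lemma 2.1.** *The elements $v_0,v_1,v_2$ lie in $\mathfrak b$, with symbols*
$$(1,0,0,0),\qquad(*,\bullet,0,0),\qquad(*,*,\bullet,\bullet).\tag{2.1}$$

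*Proof.* By Proposition 1.1, $v_2$ has order $p+1$ on the axis $p=t_2=0$. It only remains to prove the same on the axis $p=t_1=0$.

Since $I_1=(t_1-t_2)$, the element $s=f(1)$ is a uniformizer on both axes. On either axis $v_0=v_1=0$, so (1.3) gives
$$f(p)=[p](s)\equiv\text{unit}\cdot v_2\,s^{p^2}\pmod{s^{p^3}}.$$
Thus $f(p)$ has order $p^2+p+1<p^3$ on the first axis. By (1.2) it has the same order on the second, and the claim follows. ∎

The action on $\operatorname{Lie}\mathbb E$ identifies $O_{\mathbb B}/\Pi O_{\mathbb B}$ with $\mathbb F_{p^2}\subset\mathbb F$; we write it as $\varepsilon\mapsto\bar\varepsilon$. For a unit $\varepsilon$, put $\theta_\varepsilon=\bar\varepsilon^{\,1-p}$. Then $\theta_\varepsilon^{p+1}=1$. Moreover, $\theta_\varepsilon\neq\theta_{\varepsilon'}$ if $\bar\varepsilon$ and $\bar\varepsilon'$ are linearly independent over $\mathbb F_p$.

**Lemma 2.2.** *Let $\varepsilon\in O_{\mathbb B}^\times$.*

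*(i) We have $I_\varepsilon=(t_2-\varepsilon(t_1))$ for a series $\varepsilon(t)\in W[[t]]$ with $\varepsilon(t)\equiv\theta_\varepsilon t\bmod(p,t^2)$.*

*(ii) The ideal $I_{\Pi\varepsilon}$ has a generator in $\mathfrak b$ with symbol*
$$(\bar u,\ \theta_\varepsilon,\ -1,\ -1),\tag{2.2}$$
*where $\bar u\ne0$ is independent of $\varepsilon$.*

*Proof.* (i) By universality, there is a unique series $\varepsilon(t)$ such that $\varepsilon$ lifts to an isomorphism from the formal group with parameter $t$ to the one with parameter $\varepsilon(t)$. This gives the description of $I_\varepsilon$. Write the isomorphism as $cX+\cdots$, so that $c$ reduces to $\bar\varepsilon$. It commutes with multiplication by $p$, so (1.1) gives $ct\equiv\varepsilon(t)c^p\bmod p$.

(ii) We first recall the proof of the Kronecker congruence, in the form
$$I_\Pi=(up+\kappa),\qquad\kappa=(t_2-t_1^p)(t_1-t_2^p),\quad u\in R^\times.\tag{2.3}$$
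Relative Frobenius lifts $\Pi$ on the locus $p=t_2-t_1^p=0$. By (1.2), $\Pi$ also lifts on the locus $p=t_1-t_2^p=0$. Hence $\kappa$ divides $f(\Pi)$ modulo $p$.

Over $S=R/I_\Pi$, let $\alpha,\beta\in\mathfrak m_S$ be the derivatives at the origin of the lift of $\Pi$ and of its dual. Then $\alpha\beta=p$. Modulo $\alpha$, the lift factors as relative Frobenius followed by an isomorphism lifting the identity. Hence $t_2-t_1^p\in\alpha S$. Similarly $t_1-t_2^p\in\beta S$, so $\kappa\in pS$. Thus $f(\Pi)$ also divides $\kappa$ modulo $p$, and $I_\Pi=(up+\kappa)$ for some $u\in R$. Finally, $p=\alpha\beta$ lies in $\mathfrak m_S^2$ although $p\notin\mathfrak m^2$. So $u$ is a unit.

A generator of $I_{\Pi\varepsilon}$ is obtained from (2.3) by substituting $\varepsilon(t_1)$ for $t_1$. Since $\theta_\varepsilon^{p+1}=1$, its symbol is (2.2). ∎

## §3. Lengths as sums over lattices

In this section we prove Theorem 2. The integral lattices in $\mathbb B$ are those contained in $O_{\mathbb B}$. For such a lattice $M$, the rank $r(M)$ is the dimension of the image of $M$ in $O_{\mathbb B}/\Pi O_{\mathbb B}$, because the norm form of $\mathbb F_{p^2}$ is anisotropic.

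Given $y_1,y_2,\ldots\in O_{\mathbb B}$, put $P_0(X)=X$ and
$$P_k(X)=\prod_{\mathbf n\in\{0,\dots,p-1\}^k}\big(X-f(\mathbf n\cdot\mathbf y)\big),\qquad\mathbf n\cdot\mathbf y=n_1y_1+\dots+n_ky_k.$$
Let $D_k(X)\in R[[X]]$ be the quotient in the Weierstrass division of $[p](X)$ by $P_k(X)$, and put
$$d_{k+1}=D_k(f(y_{k+1})).$$
Thus $d_k$ depends only on $y_1,\dots,y_k$. For example, $d_1=f(py_1)/f(y_1)$ is the equation of a difference divisor.

**Lemma 3.1.** *For $k=0,1,2$, we have $d_{k+1}\equiv v_k\bmod\mathfrak m\mathfrak b$.*

*Proof.* The quotient of $X^n$ by $P_k$ is $0$ for $n<p^k$ and $1$ for $n=p^k$. For larger $n$, it is homogeneous of degree $n-p^k$ in $X$ and the roots of $P_k$. Hence
$$d_{k+1}-v_k\in\sum_{n>p^k}c_n\mathfrak m^{\,n-p^k}.$$
If $n<p^3$, then $c_n\in\mathfrak b$ by (1.3) and Lemma 2.1. If $n\ge p^3$, then $n-p^k\ge p+2$, and $\mathfrak m^{p+2}\subset\mathfrak m\mathfrak b$. ∎

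**Lemma 3.2.** *Modulo any prime ideal containing $d_1,\dots,d_k$, we have $[p](X)=P_k(X)D_k(X)$.*

*Proof.* We work over the quotient, a complete local domain $S$, and show by induction on $k$ that $P_k$ divides $[p]$. We may assume that $k\geq1$ and that $[p]\ne0$ over $S$.

By (1.3), the multiplicity $\mu$ of the root $0$ of $[p]$ is a power of $p$. By translation in $\Gamma$, every root in $\mathfrak m_S$ has multiplicity $\mu$.

By induction $[p]=P_{k-1}D_{k-1}$, and $f(y_k)$ is a root of $D_{k-1}$. So $f(y_1),\dots,f(y_k)$ are all killed by $p$, and $\mathbf n\mapsto f(\mathbf n\cdot\mathbf y)$ is a homomorphism $\mathbb F_p^k\to\Gamma(\mathfrak m_S)$. Every root of $P_k$ is therefore a root of $[p]$, and its multiplicity in $P_k$ is the order $\mu_k$ of the kernel of this homomorphism. Since $S$ is a domain, it suffices to prove $\mu_k\le\mu$.

If $f(y_k)$ is not a root of $P_{k-1}$, then $\mu_k=\mu_{k-1}\le\mu$. Otherwise it is a root of both $P_{k-1}$ and $D_{k-1}$, so $\mu_{k-1}<\mu$. Both numbers are powers of $p$, so $\mu_k=p\mu_{k-1}\le\mu$. ∎

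We now state Theorem 2 in a form suited to induction. Let $0\le k\le3$, let $\mathbf y=(y_1,\dots,y_k)$, and let $N\subset O_{\mathbb B}$ be a submodule of rank $3-k$. Assume that $L^+=N+\sum\mathbb Z_py_i$ has rank 3. Put
$$J(\mathbf y;N)=\big(d_1,\dots,d_k,\ f(x)\text{ for }x\in N\big).$$
It is enough to let $x$ run over a basis of $N$, so this ideal has three generators. Let $\mathcal S(\mathbf y;N)$ be the set of lattices $M\subset O_{\mathbb B}$ of rank 3 such that

- $M$ contains $N$ and $py_1,\dots,py_k$, and
- $y_1,\dots,y_k$ are linearly independent in $p^{-1}M/M$.

**Proposition 3.3.** *We have*
$$\operatorname{length}R/J(\mathbf y;N)=\sum_{M\in\mathcal S(\mathbf y;N)}w(M).$$

*Proof. First suppose that $N$ is saturated in $O_{\mathbb B}$.* Put $L=N+\sum\mathbb Z_p\,py_i$. We claim that $\mathcal S(\mathbf y;N)=\{L\}$. A larger lattice $M$ of rank 3 contains some $b\notin L$ with $pb\in L$. Write $pb=x+\sum n_i\,py_i$, with $x\in N$. By saturation $x\in pN$. Hence $\sum n_iy_i$ lies in $M$ but not in $L$, and $M$ fails the independence condition.

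We must therefore show that $J=J(\mathbf y;N)$ has colength $w(L)$. Let $r=r(L)$. Since $N/pN$ injects into $O_{\mathbb B}/pO_{\mathbb B}$, the module $N$ has a basis consisting of

- $r$ units, independent in $O_{\mathbb B}/\Pi O_{\mathbb B}$, and
- at most two elements $\Pi\varepsilon$, independent in $\Pi O_{\mathbb B}/pO_{\mathbb B}$.

By Lemmas 2.1, 2.2 and 3.1, the ideal $J$ is generated by $r$ elements $t_2-\varepsilon(t_1)$ with distinct $\theta_\varepsilon$, and by $3-r$ elements of $\mathfrak b$. The symbols of the latter are the first $k$ vectors in (2.1), followed by at most two vectors (2.2) with distinct $\theta_\varepsilon$.

**Case $r=2$.** The generator in $\mathfrak b$ has nonzero first coordinate. The three generators are then independent in $\mathfrak m/\mathfrak m^2$, so $J=\mathfrak m$ has colength 1.

**Case $r=1$.** Pass to $R/(t_2-\varepsilon(t_1))=W[[t_1]]$. In this ring $\mathfrak b=(p,t_1t_2)=(p,t_1^2)$, and both $t_i^{p+1}$ lie in $\mathfrak m\mathfrak b$. The first two coordinates of the remaining two generators form one of the invertible matrices
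$$\begin{pmatrix}1&0\\ *&\bullet\end{pmatrix},\qquad\begin{pmatrix}1&0\\ \bar u&\theta\end{pmatrix},\qquad\begin{pmatrix}\bar u&\theta\\ \bar u&\theta'\end{pmatrix}.$$
By Nakayama's lemma these two elements generate $(p,t_1^2)$. The colength is 2.

**Case $r=0$.** Here $k\ge1$. For each of $k=1,2,3$, the three symbols span the same space as $(1,0,0,0)$, $(0,1,0,0)$ and a vector $(0,0,\bullet,\bullet)$. Thus $J+\mathfrak m\mathfrak b=J'+\mathfrak m\mathfrak b$, where
$$J'=(p,\ t_1t_2,\ t_1^{p+1}+c\,t_2^{p+1}),\qquad c\in W^\times.$$
Multiplying the last generator by $t_1$ and by $t_2$ shows that $\mathfrak mJ'=\mathfrak m\mathfrak b$. By Nakayama's lemma $J=J'$. This ideal has colength 1 in $\mathfrak b$, hence colength $2p+2$ in $R$.

*Now suppose that $N$ is not saturated.* We use induction on the index of $L^+$ in its saturation. Write $N=\mathbb Z_p\,py_{k+1}\oplus N'$ with $y_{k+1}\in O_{\mathbb B}$. For $\mathbf n\in\{0,\dots,p-1\}^k$, put
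$$N_{\mathbf n}=\mathbb Z_p(y_{k+1}-\mathbf n\cdot\mathbf y)\oplus N'.$$
By Lemma 3.2, modulo the radical of $(d_1,\dots,d_k)$,
$$f(py_{k+1})=[p](f(y_{k+1}))\equiv d_{k+1}\,P_k(f(y_{k+1}))=\text{unit}\cdot d_{k+1}\prod_{\mathbf n}f(y_{k+1}-\mathbf n\cdot\mathbf y).$$
Lemma 0.1 now gives
$$\operatorname{length}R/J(\mathbf y;N)=\operatorname{length}R/J(\mathbf y,y_{k+1};N')+\sum_{\mathbf n}\operatorname{length}R/J(\mathbf y;N_{\mathbf n}).\tag{3.1}$$

On the other side, let $M\in\mathcal S(\mathbf y;N)$. In $p^{-1}M/M$, either $y_{k+1}$ is independent of $y_1,\dots,y_k$, or it equals $\mathbf n\cdot\mathbf y$ for exactly one $\mathbf n$. That is,
$$\mathcal S(\mathbf y;N)=\mathcal S(\mathbf y,y_{k+1};N')\ \sqcup\ \coprod_{\mathbf n}\mathcal S(\mathbf y;N_{\mathbf n}).\tag{3.2}$$
In every term on the right of (3.1) and (3.2), the lattice $L^+$ has been replaced by the strictly larger lattice $L^++\mathbb Z_py_{k+1}$. The induction hypothesis applies to all of these terms. ∎

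Theorem 2 is the case $k=0$, $N=L$.

**Remark 3.4.** Suppose that the form on $L$ is diagonal, with entries of valuations $(1,2,2)$. The lattices in (I.2) are $L$ itself, $p+1$ lattices of type $(0,1,2)$, and one of type $(0,0,1)$. The length is $(2p+2)+2(p+1)+1=4p+5$, in agreement with [8, Proposition 5.4].

**Remark 3.5.** Sections 1–3 remain valid for $p=2$, if $r(M)$ is defined as the dimension of the image of $M$ in $O_{\mathbb B}/\Pi O_{\mathbb B}$.

## §4. Representation densities

In this section we recover the sum (I.2) from the local Whittaker function. The argument is the known one of [12], [5] and [17, §3]; we include it because it is short.

Let $L$ be a $\mathbb Z_p$-lattice with nonsingular matrix $T$, and put $c(X)=(1-\chi p^{-2}X)(1-p^{-2}X^2)$.

**Proposition 4.1.** *With $M$ running over the integral lattices containing $L$, as in (I.2),*
$$A_T(X)=c(X)\sum_MX^{2\operatorname{length}(M/L)}\,m_M(X),$$
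*where*
$$m_M(X)=1,\quad1\pm X,\quad1-X^2,\quad(1-X^2)(1+\chi pX)\qquad\text{for}\qquad r(M)=3,\ 2,\ 1,\ 0.$$
*The sign in the second case depends only on $M$ and $\chi$.*

*Proof.* It suffices to take $X=p^{-n}$ with $n\geq1$. Sort the isometric embeddings $L\to\Lambda_n$ according to the lattice $M=\mathbb Q_pL\cap\Lambda_n$. Those belonging to $M$ are the restrictions of the primitive embeddings of $M$. Passing from a basis of $M$ to a basis of $L$ multiplies $d\mathbf x$ by $[M:L]^{-4-2n}$ and $dT$ by $[M:L]^{-4}$. This accounts for the power of $X$.

The map $\mathbf x\mapsto Q(\mathbf x)$ is smooth at primitive triples. By Hensel's lemma, the primitive embeddings of $M$ have volume equal to $p^{6-3(4+2n)}$ times the number of injective isometries $M/pM\to\Lambda_n/p\Lambda_n$.

We count these one vector at a time. In a nondegenerate quadratic space over $\mathbb F_p$, the numbers of vectors of each kind, divided by $p^{\dim-1}$, are as follows. The sign of an even-dimensional space is $+1$ if it is split and $-1$ otherwise.

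| Space | Vectors | Normalized number |
|---|---|---|
| dimension $2m$, sign $\chi$ | nonzero isotropic | $(1-\chi p^{-m})(1+\chi p^{1-m})$ |
| dimension $2m$, sign $\chi$ | given nonzero norm | $1-\chi p^{-m}$ |
| dimension $2m+1$ | given nonzero norm, with complement of sign $\chi'$ | $1+\chi'p^{-m}$ |

Take an orthogonal basis of $M/pM$, with the radical first. After choosing an anisotropic image $x$, we continue in $x^\perp$. After choosing an isotropic image $x$, we continue in $x^\perp/x$, which has the same sign, and each remaining vector has $p$ lifts. The powers of $p$ cancel the normalizing factor. For $r(M)=3,2,1,0$ we obtain, respectively,
$$\begin{aligned}
&(1-\chi p^{-2}X)\cdot(1+\chi'p^{-1}X)\cdot(1-\chi'p^{-1}X),\\
&(1-\chi p^{-2}X)(1+\chi p^{-1}X)\cdot(1-\chi p^{-1}X)\cdot(1+\chi'X),\\
&(1-\chi p^{-2}X)(1+\chi p^{-1}X)\cdot(1-\chi p^{-1}X)(1+\chi X)\cdot(1-\chi X),\\
&(1-\chi p^{-2}X)(1+\chi p^{-1}X)\cdot(1-\chi p^{-1}X)(1+\chi X)\cdot(1-\chi X)(1+\chi pX).
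\end{aligned}$$
These are the four values of $c(X)m_M(X)$. ∎

For unimodular $T$ this gives $A_T=c$. In that case $\mathrm{pr}\,K_p=SO(\Lambda_p)$ acts simply transitively on the triples in $\Lambda_p$ with matrix $T$. Therefore
$$c(1)=\operatorname{vol}(\mathrm{pr}\,K_p).\tag{4.1}$$

**Corollary 4.2.** *Suppose that $T$ is $p$-integral and is not represented by $V_p$. If $\chi=-1$, suppose also that $T\not\equiv0\bmod p$. Then*
$$W'_{T,p}(1,0,\Phi_p)=\gamma(V_p)\cdot\log p\cdot\operatorname{vol}(\mathrm{pr}\,K_p)\cdot e(L).$$

*Proof.* We have $A_T(1)=0$, and all $m_M(1)$ are nonnegative. So they all vanish. Hence $r(M)=3$ does not occur, and $m_M=1-X$ when $r(M)=2$. The case $r(M)=0$ occurs only if $T\equiv0\bmod p$, hence only if $\chi=1$. In all cases $-m_M'(1)=w(M)$. Now apply (W3) and (4.1). ∎

## §5. Supersingular points of special cycles

In this section we express the degree of $\mathcal Z(T,\omega)$ as the product of $e(L)$ and an orbital integral. The reduction to elliptic curves follows the idea of [15, §§6, 11]. We carry it out on the whole Rapoport–Zink space, so that no description of the supersingular locus is needed. Throughout, $T$ is as in Theorem 1(ii).

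**Lemma 5.1.** *Every geometric point of $\mathcal Z(T,\omega)$ has characteristic $p$ and is supersingular.*

*Proof.* Diagonalize $T$ over $\mathbb Q$. Then $\delta,j_1,j_2,j_3$ anticommute and have nonzero rational squares. They generate a central simple algebra of dimension 16 which commutes with $C(V)$. Hence $\dim\operatorname{End}^0(A)\ge16^2$.

In characteristic 0 this dimension is at most $2\cdot8^2$. In characteristic $p$ it is at most $\sum h_i^2$, where the $h_i$ are the heights of the isoclinic parts of $A[p^\infty]$. Since $\sum h_i=16$, there is only one slope. ∎

The scheme $\mathcal M$ has a supersingular point. Indeed, by weak approximation there is a rational negative plane in $V$ which is anisotropic at $p$. Its even Clifford algebra is an imaginary quadratic field in which $p$ does not split. The complex point of $\mathcal M$ defined by this plane is isogenous to a power of an elliptic curve with multiplication by that field. It therefore has potentially good, supersingular reduction.

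Fix such a point $A_0$ over $\mathbb F$, with a representative $\eta$ of its level structure. Let $V'\subset\operatorname{End}^0(A_0)$ be its space of special endomorphisms. As $A_0$ is supersingular, $\operatorname{End}^0(A_0)\otimes\mathbb Q_\ell=\operatorname{End}^0(A_0[\ell^\infty])$ for all $\ell$, including $p$. So $\eta$ identifies $V'(\mathbb A_f^p)$ with $V(\mathbb A_f^p)$. The space $V'$ is positive definite, by positivity of the Rosati involution.

**Lemma 5.2.** *The matrix $T$ is represented by $V'$ and not by $V_p$. Moreover, $\gamma(V_p)=-\gamma(V'_p)$.*

*Proof.* The spaces $V$ and $V'$ agree away from $p$ and $\infty$, so they have the same determinant. Their Hasse invariants differ at $\infty$, hence at $p$.

Over $\mathbb Q$ or any completion, the only space of dimension 4 and determinant $\det V$ which represents $T$ is $T\perp\langle\det T\det V\rangle$. By hypothesis this space agrees with $V'$ at all places other than $p$. By the product formula and the Hasse–Minkowski theorem, it is isomorphic to $V'$. ∎

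We shall use Morita equivalence twice, in the following form. An involution of orthogonal type on $M_n(\mathbb Z_p)$ is the adjoint involution of a unimodular symmetric form $\beta$. A polarized $p$-divisible group with a compatible action of $M_n(\mathbb Z_p)$ is then of the form $(\mathbb Z_p^n\otimes\mathcal Y,\beta\otimes\mu)$. This description is functorial, also for quasi-isogenies, and the polarization is principal exactly when $\mu$ is.

First apply this to $\mathcal O_C\otimes\mathbb Z_p\simeq M_4(\mathbb Z_p)$. Its involution is orthogonal, since $*$ is positive on $C(V)_{\mathbb R}\simeq M_4(\mathbb R)$. We get $A_0[p^\infty]=\mathbb Z_p^4\otimes\mathcal A_0$, where $\mathcal A_0$ has dimension 2, height 4 and a principal polarization $\lambda_0$. The space $V'_p$ consists of the self-adjoint elements of $\operatorname{End}^0(\mathcal A_0)$ which anticommute with $\delta$.

The Rapoport–Zink space $\mathcal N$ over $\operatorname{Spf}W$ accordingly classifies $p$-divisible groups $\mathcal A$ with an action of $\delta$ and an equivariant quasi-isogeny $\rho:\mathcal A\to\mathcal A_0$ modulo $p$. They are subject to two conditions:

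- both eigenspaces of $\delta$ on $\operatorname{Lie}\mathcal A$ have rank 1;
- locally on the base, a $\mathbb Q_p^\times$-multiple of $\rho^*\lambda_0$ lifts to a principal polarization.

For a subset $L\subset V'_p$, let $\mathcal N(L)$ be the locus where all elements of $\rho^{-1}L\rho$ lift to endomorphisms of $\mathcal A$.

**Proposition 5.3.** *Let $L\subset V'_p$ be a lattice with matrix $T$. Then $\mathcal N(L)$ is a disjoint union, indexed by $\mathbb Z$, of local Artin schemes of length $e(L)$. A scalar $a\in\mathbb Q_p^\times$ shifts the index by $2\operatorname{ord}_pa$.*

*Proof.* Let $\mathcal L$ be the Lubin–Tate space of $p$-divisible groups $\mathcal Y$ with a quasi-isogeny to $\mathbb X$ modulo $p$. It is the disjoint union of components $\mathcal L_n$, indexed by the height $n\in\mathbb Z$ of the quasi-isogeny. Composition with $\Pi^n$ identifies $\mathcal L_0=\operatorname{Spf}W[[t]]$ with $\mathcal L_n$. On $\mathcal L_n$, the principal polarization of $\mathbb X$ pulls back to $p^n$ times a principal polarization, since the universal group comes from an elliptic curve. Passing from $\mathcal L_0$ to $\mathcal L_n$ conjugates endomorphisms by $\Pi^n$, which is an isometry of $\mathbb B$.

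*Suppose that $p$ is split.* The idempotents of $\mathbb Z_p[\delta]$ give an orthogonal decomposition $\mathcal A=\mathcal Y_1\times\mathcal Y_2$, and $\mathcal A_0\simeq\mathbb X\times\mathbb X$. The polarization condition says that the two quasi-isogenies have the same height. So
$$\mathcal N=\coprod_n\mathcal L_n\times\mathcal L_n.$$
A special endomorphism consists of a homomorphism $x:\mathcal Y_1\to\mathcal Y_2$ and its adjoint. This identifies $V'_p$ with $\mathbb B$, and $Q$ with a unit multiple of $\mathrm{Nm}$. Theorem 2 applies on each component.

*Suppose that $p$ is inert.* Since $T\not\equiv0\bmod p$, we can write $L=\mathbb Z_pj\perp L_1$ with $Q(j)$ a unit. The algebra $\mathcal C=\mathbb Z_p[\delta,j]$ is isomorphic to $M_2(\mathbb Z_p)$. The Rosati involution fixes $1,\delta,j$ and negates $\delta j$, so it is orthogonal on $\mathcal C$.

By Morita equivalence, $\mathcal A_0$ is $\mathcal C$-equivariantly isogenous to $\mathbb Z_p^2\otimes\mathbb X$. The polarization induced on $\mathbb X$ is a scalar multiple of the principal one, since alternating forms on a two-dimensional isocrystal are proportional. The points of $\mathcal N(j)$ are the groups $\mathbb Z_p^2\otimes\mathcal Y$, for $\mathcal Y$ in $\mathcal L$. Both conditions defining $\mathcal N$ hold for every such group. Hence $\mathcal N(j)=\mathcal L$.

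In $\operatorname{End}^0(\mathcal A_0)=\mathcal C\otimes\mathbb B$, the self-adjoint elements which anticommute with $\delta$ and $j$ are the elements $\delta j\otimes x$ with $x^\iota=-x$. They satisfy
$$Q(\delta j\otimes x)=\Delta\,Q(j)\,\mathrm{Nm}(x).$$
Write $L_1=\delta j\otimes L_1'$, and put $L'=\mathbb Z_p\perp L'_1\subset O_{\mathbb B}$. As $\delta j$ is a unit of $\mathcal C$, the scheme $\mathcal N(L)$ is the locus in $\mathcal L$ where $L_1'$ lifts. Since $W[[t]]=R/I_1$, Theorem 2 shows that this locus has length $e(L')$ on each $\mathcal L_n$.

Finally, a vector of unit norm splits off from every integral lattice containing it. So the integral lattices containing $L$ correspond to those containing $L_1$, and likewise for $L'$ and $L_1'$. The forms on $L_1$ and $L_1'$ differ by a unit. Hence $e(L')=e(L)$.

The last assertion holds because multiplication by $p$ on $\mathbb X$ has height 2. ∎

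Choose $\mathbf x\in V'^3$ with $Q(\mathbf x)=T$, let $L$ be its $\mathbb Z_p$-span, and put
$$O_T(\varphi^p)=\int_{SO(V)(\mathbb A_f^p)}\varphi^p(g^{-1}\mathbf x)\,dg.$$
The integrand has compact support.

**Proposition 5.4.** *The scheme $\mathcal Z(T,\omega)$ is an Artin scheme, and*
$$\langle\mathcal Z(T,\omega)\rangle_p=2\,z(K)\operatorname{vol}(\mathrm{pr}\,K^p)^{-1}\cdot e(L)\cdot O_T(\varphi^p).$$

*Proof.* Let $G'$ be the algebraic group of equivariant self-quasi-isogenies of $A_0$ which preserve the polarization up to a scalar. We use the uniformization theorem of Rapoport and Zink [19, Theorem 6.30]. It applies to the basic locus, which here is the supersingular locus. The group $G$ is connected and satisfies the Hasse principle, since its derived group is simply connected with quotient $\mathbb G_m$. In this situation the theorem states that $G'(\mathbb A_f^p)=G(\mathbb A_f^p)$, and that the completion of $\mathcal M_W$ along the basic locus is
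$$G'(\mathbb Q)\backslash\big(\mathcal N\times G(\mathbb A_f^p)/K^p\big).$$
The action of $G'(\mathbb Q)$ is free, since $K^p$ is small.

Conjugation gives a map $G'\to SO(V')$, which becomes $\mathrm{pr}$ over $\mathbb Q_\ell$ for $\ell\ne p$. It is therefore surjective with kernel $\mathbb G_m$. By Hilbert's Theorem 90 and Witt's theorem, $G'(\mathbb Q)$ acts transitively on the triples in $V'$ with matrix $T$, with stabilizer $\mathbb Q^\times$. Together with Lemma 5.1, this gives
$$\mathcal Z(T,\omega)_W=\mathbb Q^\times\backslash\big(\mathcal N(L)\times\Omega\big),\qquad\Omega=\{gK^p:\ g^{-1}\mathbf x\in\omega\}.$$
By Proposition 5.3, this scheme has $2\,|\mathbb Z_{(p)}^\times\backslash\Omega|$ points, each of length $e(L)$.

The image of $\mathbb Z_{(p)}^\times\backslash\Omega$ in $SO(V)(\mathbb A_f^p)/\mathrm{pr}\,K^p$ has $O_T(\varphi^p)/\operatorname{vol}(\mathrm{pr}\,K^p)$ elements. Each fiber is in bijection with $\mathbb Z_{(p)}^\times\backslash(\mathbb A_f^p)^\times/(K^p\cap(\mathbb A_f^p)^\times)$. This set has $z(K)$ elements, because $K_p\cap\mathbb Q_p^\times=\mathbb Z_p^\times$. ∎

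## §6. The derivative of the Eisenstein series

It remains to multiply the local factors.

*Proof of Theorem 1.* The function $\varphi^p$ is a finite sum of factorizable functions, so (W1) and (W2) apply by linearity. By Proposition 4.1, applied at $\ell$, the local factor at almost every prime $\ell$ has the form $(1\pm\ell^{-s-2})(1-\ell^{-2s-2})$. The Euler product therefore converges locally uniformly for $\operatorname{Re}s>-\frac12$.

If $T$ is not $p$-integral, then $A_T=0$ by (W3), so $E_T(h,s,\Phi)$ vanishes identically. The cycle is empty, since $Q$ takes $p$-integral values on special endomorphisms. This proves (i).

In case (ii), the assertions on the support are Lemma 5.1 and Proposition 5.4. The factor at $p$ vanishes at $s=0$, by Lemma 5.2. Hence $E'_T(h,0,\Phi)$ is $W'_{T,p}(1,0,\Phi_p)$ times the product of the other factors at $s=0$. By (W2), applied to the completions of $V'$, that product is
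$$\gamma(V'_p)^{-1}\cdot\operatorname{vol}(SO(4,\mathbb R))\,W_T^2(h)\cdot O_T(\varphi^p).$$
Corollary 4.2 and the relation $\gamma(V_p)=-\gamma(V_p')$ now give
$$E'_T(h,0,\Phi)=-\log p\cdot\operatorname{vol}(SO(4,\mathbb R))\operatorname{vol}(\mathrm{pr}\,K_p)\cdot e(L)\,O_T(\varphi^p)\cdot W_T^2(h).$$
By Proposition 5.4,
$$e(L)\,O_T(\varphi^p)=\tfrac12\,z(K)^{-1}\operatorname{vol}(\mathrm{pr}\,K^p)\,\langle\mathcal Z(T,\omega)\rangle_p.$$
Substituting this proves (ii). ∎

**Remark 6.1.** We have $z(K)=[\hat{\mathbb Z}^\times:\pm(K\cap\hat{\mathbb Z}^\times)]$. When this index is 1, the constant $C$ is the one printed in Theorems 7.3 and 11.5 of [15]. For other levels the factor $z(K)^{-1}$ cannot be omitted. Indeed, replacing $K$ by a smaller group $K_1=K_pK_1^p$ leaves the Eisenstein series unchanged, while it multiplies the degree of the cycle by
$$[K:K_1]=[\mathrm{pr}\,K:\mathrm{pr}\,K_1]\cdot z(K_1)/z(K).$$

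## References

1. *ARGOS seminar on intersections of modular correspondences*, Astérisque **312** (2007).
2. M. Artin, *Supersingular K3 surfaces*, Ann. Sci. École Norm. Sup. **7** (1974), 543–567.
3. M. Artin and B. Mazur, *Formal groups arising from algebraic varieties*, Ann. Sci. École Norm. Sup. **10** (1977), 87–131.
4. J. H. Bruinier and T. Yang, *Arithmetic degrees of special cycles and derivatives of Siegel Eisenstein series*, J. Eur. Math. Soc. **23** (2021); arXiv:1802.09489.
5. S. Cho and T. Yamauchi, *A reformulation of the Siegel series and intersection numbers*, Math. Ann. **377** (2020), 1757–1826.
6. V. G. Drinfeld, *Elliptic modules*, Math. USSR-Sb. **23** (1974), 561–592.
7. W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.
8. B. H. Gross and K. Keating, *On the intersection of modular correspondences*, Invent. Math. **112** (1993), 225–245.
9. Q. He, Y. Shi and T. Yang, *Kudla–Rapoport conjecture for Krämer models*, Compos. Math. **159** (2023); arXiv:2208.07992.
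10. N. Katz, *Serre–Tate local moduli*, in Surfaces algébriques, Lecture Notes in Math. **868**, Springer, 1981, 138–202.
11. N. Katz and B. Mazur, *Arithmetic moduli of elliptic curves*, Ann. of Math. Studies **108**, Princeton, 1985.
12. Y. Kitaoka, *A note on local densities of quadratic forms*, Nagoya Math. J. **92** (1983), 145–152.
13. Y. Kitaoka, *Fourier coefficients of Eisenstein series of degree 3*, Proc. Japan Acad. **60** (1984), 259–261.
14. S. Kudla, *Central derivatives of Eisenstein series and height pairings*, Ann. of Math. **146** (1997), 545–646.
15. S. Kudla and M. Rapoport, *Arithmetic Hirzebruch Zagier cycles*, J. reine angew. Math. **515** (1999), 155–244. Numbering follows the arXiv version of April 1999.
16. S. Kudla, M. Rapoport and T. Yang, *Modular forms and special cycles on Shimura curves*, Ann. of Math. Studies **161**, Princeton, 2006.
17. C. Li and W. Zhang, *On the arithmetic Siegel–Weil formula for GSpin Shimura varieties*, Invent. Math. **228** (2022); arXiv:2106.15038.
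18. X. Li, *On the arithmetic Siegel–Weil formula for orthogonal Shimura varieties over a general totally real field*, preprint, 2026; arXiv:2610.31173.
19. M. Rapoport and Th. Zink, *Period spaces for $p$-divisible groups*, Ann. of Math. Studies **141**, Princeton, 1996.
20. N. P. Strickland, *Finite subgroups of formal groups*, J. Pure Appl. Algebra **121** (1997), 161–208.
21. U. Terstiege, *Intersections of arithmetic Hirzebruch–Zagier cycles*, Math. Ann. **349** (2011), 161–213.
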